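# Tunnel Splitting of the Schrödinger Cat Doublet in Attractive Bose Gases beyond the Two-Site Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the splitting of the Schrödinger cat doublet of $N$ attractive bosons in a double well, with a relative error that vanishes as $N\to\infty$. The gas is in the mean-field regime, in any dimension, and all one-particle modes are kept. Whenever Hartree theory has two nondegenerate mirror minimizers, the splitting is asymptotic to $C_*N^{\gamma}(\ln N)^ke^{-NS}$ with $\gamma$ rational. Either $\gamma=1/2$ and the one-instanton determinant formula holds, or $\gamma\ge3/4$. The result fixes the asymmetry of the trap at which the ground state stops being a cat.

---

Ho and Ciobanu [1] showed that attraction turns the ground state of a Bose gas in a double well into a superposition of two condensates, with number fluctuations of order $N^2$ (see also [2]). They used the two-site Hubbard model and fitted its numerical solution with two Gaussians. What holds the two branches in superposition is the splitting $\Delta$ between the even and odd cat states, which is exponentially small in $N$. Any error made in its exponent by discarding higher orbitals is multiplied by $N$. The two-site model therefore cannot be relied on for $\Delta$, even where it describes each branch well.

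Here we derive $\Delta$, including its prefactor, from the continuum $N$-body Hamiltonian. No assumption is made on the tunneling paths, which may be degenerate or form continuous families. For the interaction of [1] in a one-dimensional trap, we prove that the path is unique and nondegenerate.

Two lines of earlier work bear on this problem. The first is semiclassical. For two modes, $\Delta$ has been computed by instanton and WKB methods [3], and in the continuum it has been estimated from the overlap of two product states [4]. Instantons of a mean field in imaginary time appear in formal work on fission and on condensate collapse [5]. The determinant formula and the use of a parity-twisted trace belong to the standard instanton calculus [6].

The second line is rigorous. The closest result we know is that of Nam and Seiringer [7]: the low spectrum converges to the union of the Bogoliubov spectra of the Hartree minimizers. This identifies the doublet and gives $\Delta\to0$, but gives neither the exponent nor the prefactor. The two-mode model has been derived for repulsive gases [8]. Tunneling asymptotics are known for a fixed number of degrees of freedom [9], and for an infinite-dimensional model whose ground state is explicit [10]. Our method extends Laplace's method for sums of random vectors [11] to time intervals that grow with $N$. We then show that intervals as short as a power of $\ln N$ determine $\Delta$.

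**The Double Well with All Its Modes:** Let $h=-\nabla^2+V$ have ground state $u_0>0$, and assume
$$C^{-1}u_0(x)u_0(y)\le e^{-h}(x,y)\le Cu_0(x)u_0(y).\tag{1}$$
This holds in any dimension for continuous $V$ comparable at infinity to $|x|^a$ with $a>2$, and for bounded $V$ in a smooth bounded domain [12]. The two-site hopping Hamiltonian is also allowed. We study
$$H=\sum_{i=1}^Nh_i-\frac1{2N}\sum_{i,j=1}^Nv(x_i,x_j),\qquad v(x,y)=f(x)\cdot f(y),\tag{2}$$
where $f$ takes values in a real separable Hilbert space $\mathfrak h$ and $|f|\le\kappa$. This includes every continuous pair potential $-v(x-y)$ with $\hat v\ge0$, such as a Gaussian attraction. The terms $i=j$ are then constant.

Both $h$ and $v$ are invariant under a reflection $\sigma$. It acts orthogonally on $\mathfrak h$ by $\sigma f(x)=f(\sigma x)$. We write $P$ for the reflection of all particles.

For $m\in\mathfrak h$ put
$$h_m=h-m\cdot f+\tfrac12|m|^2,\qquad W(m)=\inf\operatorname{spec}h_m,$$
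and add a constant to $h$ so that $\min W=0$. The cat regime is defined by the following condition.

**(H)** $W$ has exactly two minimizers, $m_+$ and $m_-=\sigma m_+$, and $W''(m_\pm)>0$.

The function $W$ and the Hartree functional are the two partial minima of $\langle u,h_mu\rangle$. So (H) says that there are exactly two Hartree minimizers $u_\pm>0$, both nondegenerate, with $h_{m_\pm}u_\pm=0$. Since $h$ has compact resolvent, minimizing sequences are precompact, and $W(m)\ge c\min_\pm|m-m_\pm|^2$.

Condition (H) holds in the following cases.

1. Two sites with hopping $J$ and $f=\pm\sqrt g$. This is the model of [1] with $U=-2g/N$. Here $W=m^2/2-\sqrt{J^2+gm^2}+\text{const}$, and (H) reads $|U|N>2J$.
2. Deep wells. Let the lowest doublet of $h$ keep the splitting $2J$ and concentrate at mirror points $x_\pm$, while the third level tends to infinity. By perturbation theory, $W$ and its first two derivatives converge uniformly on bounded sets to their two-site forms. So (H) eventually holds for continuous pair potentials with $v(0)-v(x_+-x_-)>2J$.
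3. One dimension with $f=\sqrt g\,\operatorname{sgn}x$. This is the interaction $-g(N_R-N_L)^2/2N$ of [1] with all modes kept. In the variable $s=gm^2$, $W$ is $s/2g$ plus a fixed function that is smooth for $s>0$. Above a finite threshold in $g$, the minimum has $s>0$. For almost every such $g$ it is unique, by concavity of the minimum in $1/g$, and nondegenerate, by Sard's theorem.

For a time-dependent field $\phi(t)\in\mathfrak h$, let $G_\phi(t,s)$ be the propagator of $\partial_tu=-h_{\phi(t)}u$. For bounded fields that converge exponentially to $m_\pm$ as $t\to\pm\infty$, define
$$\mathcal S(\phi)=-\lim_{L\to\infty}\ln\langle u_+,G_\phi(L,-L)u_-\rangle,\qquad S=\inf\mathcal S.\tag{3}$$
A minimizer is called an *instanton*.

The Feynman–Kac weights of $G_\phi$ define a probability measure $\nu_\phi$ on one-particle paths $X_t$. Let $M(\phi)$ and $\chi_\phi$ be the mean and the covariance operator of $Y_t=f(X_t)$. With the $L^2$ norm in time,
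$$\nabla\mathcal S=\phi-M(\phi),\qquad\mathcal S''=1-\chi_\phi.$$
An instanton is *nondegenerate* if $\dot\phi$ spans the kernel of $1-\chi_\phi$. In that case $D_\phi$ denotes the determinant of $1-\chi_\phi$ without this zero mode, relative to that of the constant field. It is defined precisely in eq. (10).

**Theorem.** *Assume (1) and (H). Let $E_j$ and $\Psi_j$ be the bosonic eigenvalues and eigenstates of $H$, and let $\Delta=E_1-E_0$.*

*(i) Instantons exist, and $0<S<-\ln\langle u_+,u_-\rangle$. There are $C_*>0$, a rational $\gamma\ge1/2$ and an integer $k\ge0$ such that*
$$\Delta=(1+o(1))\,C_*N^\gamma(\ln N)^ke^{-NS}.\tag{4}$$

*(ii) If all instantons are nondegenerate, there are finitely many up to translation, and*
$$\Delta=(1+o(1))\sqrt{\frac{2N}{\pi}}\;e^{-NS}\sum_\phi\frac{\|\dot\phi\|}{\sqrt{D_\phi}}.\tag{5}$$
*Otherwise $\gamma\ge3/4$.*

*(iii) In one dimension, with $f$ real, odd and nondecreasing, the instanton is nondegenerate and unique up to translation.*

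*(iv) For large $N$, $E_2-E_1\ge(\ln N)^{-2}$. With a suitable sign of $\Psi_1$, the states $\Psi_\pm=(\Psi_0\pm\Psi_1)/\sqrt2$ have a condensate fraction in $u_\pm$ that tends to one.*

The strict inequality in (i) shows that the overlap $\langle u_+,u_-\rangle^N$ always underestimates $\Delta$ by an exponential factor. For pair potentials, part (iv) is essentially contained in [7].

**Instantons:** Besides the line, we use three geometries of length $T$:

- the circle, with $\mathcal S_T^+=-\ln\operatorname{Tr}G_\phi(T/2,-T/2)$;
- the twisted circle, with $\mathcal S_T^-=-\ln\operatorname{Tr}\sigma G_\phi(T/2,-T/2)$ and $\phi(t+T)=\sigma\phi(t)$;
- the interval with $N$ pairs of pinned ends, with $\mathcal S_{x,y}=-N^{-1}\sum_i\ln G_\phi(T,0)(y_i,x_i)$. Here $M$ and $\chi$ are averaged over $i$.

These actions are coercive and weakly lower semicontinuous, so they attain their minima. From now on wave functions are divided by $u_0$, and kernels refer to the probability measure $u_0^2dx$. The constants $c,C$ do not depend on $N$, $T$ or the pinned ends.

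We need five elementary facts. They are uniform over fields that are the sum of a uniformly bounded term and a term of $L^2$ norm at most one.

(a) By (1), the kernel of $G_\phi(t+1,t)$ lies between two positive constants. At distance at least one from pinned ends, a unit piece of the path therefore has bounded density relative to the stationary ground-state process of $h$. There the functions $M(\phi)$ are equicontinuous, with values in a fixed compact subset of $\mathfrak h$, and $\chi_\phi(s,t)$ is continuous.

(b) Such kernels contract Hilbert's projective metric (Birkhoff's theorem). Condition on the path outside an interval $I$. The law on $I'\subset I$ then depends on the path, field and geometry outside $I$ only by $O(e^{-c\operatorname{dist}(I',\partial I)})$ in total variation. This defines $\nu_\phi$ on the line. It also makes second and third cumulants decay exponentially, so that in the trace norm on $\mathfrak h$,
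$$\|\chi_\phi(s,t)\|_1\le Ce^{-c|s-t|},\qquad\|(\chi_\phi-\chi_{\phi'})(s,t)\|_1\le Ce^{-c|s-t|}\!\int\! e^{-c|r-t|}|\phi-\phi'|(r)\,dr.\tag{6}$$
For $t\ge1$ the same contraction gives
$$e^{-th_{m_\pm}}(x,y)=u_\pm(x)u_\pm(y)\,(1+O(e^{-ct})).\tag{7}$$

(c) We have $\|G_\phi\|\le e^{-\int W(\phi)}$. For bounded fields, every action is therefore at least $\int W(\phi)-C$. Replacing a bounded $\phi$ by a bounded $\phi'$ changes $\ln G_\phi(y,x)$ by at most $C\int|\phi-\phi'|$.

(d) On the line, $M(m_\pm)=m_\pm$, and $\chi_{m_\pm}$ has the Fourier symbol $\sum_j2\epsilon_j(\epsilon_j^2+\omega^2)^{-1}f_j\otimes f_j$. Here $\epsilon_j$ are the excitation energies of $h_{m_\pm}$, and $f_j$ are the matrix elements of $f$ from its ground state. The symbol is largest at $\omega=0$, where it equals $1-W''(m_\pm)$. Thus $\|\chi_{m_\pm}\|<1$.

(e) Suppose $B(s,t)=O(e^{-c|s-t|})$ and $w$ is 1-Lipschitz. Schur's test gives $\|e^{\theta w}Be^{-\theta w}-B\|\le C\theta$ for small $\theta$. A bound $\|B\|\le1-c$ therefore survives small exponential weights. This is the Combes–Thomas argument.

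**Lemma 1.** *There is $\eta>0$ with the following property. If $\phi=M(\phi)$ and $\|\phi-m_\pm\|_{L^2(I)}\le\eta$ on an interval $I$, then $|\phi(t)-m_\pm|\le Ce^{-c\operatorname{dist}(t,\partial I)}$ on $I$.*

*Proof.* Let $\psi=1_I(\phi-m_\pm)$ and $B=\int_0^1\chi_{m_\pm+r\psi}\,dr$, computed on the line. By (d) and (6), $\|B\|\le1-c$ for small $\eta$. By (b), $\psi=B\psi+O(e^{-c\operatorname{dist}(t,\partial I)})$ on $I$. Fact (e) gives the decay in weighted $L^2$, and the equation then gives it pointwise. ∎

**Lemma 2.** *Let $T_n\to\infty$ and $\mathcal S^\pm_{T_n}(\phi_n)-\min\mathcal S^\pm_{T_n}\to0$. After translations and passage to a subsequence, $\|\phi_n-\phi\|_{L^2(-T_n/2,T_n/2)}\to0$. On the twisted circle $\phi$ is an instanton. On the circle it is $m_+$ or $m_-$.*

*Proof.* By (c) and (7), each field allowed in (3) satisfies
$$\mathcal S_T^-(\phi)=\mathcal S(\phi)+O(e^{-cT}),\qquad\text{while}\qquad\mathcal S_T^+(m_\pm)=O(e^{-cT}).\tag{8}$$
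Hence $\limsup\min\mathcal S_T^-\le S$.

Since $\mathcal S''\le1$, we have $\mathcal S(M(\phi))\le\mathcal S(\phi)-\frac12\|\phi-M(\phi)\|^2$. We may thus replace $\phi_n$ by $M(M(\phi_n))$, which changes it by $o(1)$ in $L^2$. Now $\phi_n$ is equicontinuous with values in a compact set, $\|\phi_n-M(\phi_n)\|\to0$, and $\int W(\phi_n)\le C$.

The times at which $\phi_n$ is farther than $|m_+-m_-|/4$ from both minima are therefore covered by boundedly many unit intervals. Along a subsequence these form clusters of bounded length whose mutual distances diverge.

On the twisted circle some cluster has different minima on its two sides. Translate it to the origin, with $m_-$ on its left. A subsequence converges locally uniformly to a solution of $\phi=M(\phi)$ on the line. By Lemma 1, this solution tends exponentially to $m_\pm$.

Replace $\phi_n$ by $m_\pm$ on $\pm[L,2L]$, and use (7) on both intervals. Together with (c), this gives
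$$\mathcal S^-_{T_n}(\phi_n)\ge\mathcal S(\phi)+\int_{2L<|t|<T_n/2}W(\phi_n)\,dt-Ce^{-cL}-o(1).$$
Let $n\to\infty$ and then $L\to\infty$. We find that $\mathcal S(\phi)=S$ and that the integral tends to zero. So there is no other cluster, and the convergence holds in $L^2$.

On the circle, there are intervals of any fixed length $L$ on which $\phi_n$ tends uniformly to a minimum. Using (7) on one of them gives $\int W(\phi_n)\to0$, and the claim follows. ∎

Thus instantons exist and $\min\mathcal S_T^-\to S$. Applied to instantons restricted to long twisted circles, Lemma 2 shows that they form a compact set up to translation.

Every instanton satisfies $\phi=M(\phi)$ and $\chi_\phi\le1$. It is therefore continuous, so $S\ge\int W(\phi)>0$. The step from $m_-$ to $m_+$ has action $-\ln\langle u_+,u_-\rangle$ and is not continuous. This proves the bounds on $S$ in (i).

*Zero modes.* Fix an instanton $\phi_0$. Its covariance differs by a kernel $O(e^{-c|s|-c|t|})$ from the direct sum of $\chi_{m_-}$ and $\chi_{m_+}$, restricted to the two half-lines. By (d) and (e), $\mathcal K=\ker(1-\chi_{\phi_0})$ has finite dimension $d$ and consists of continuous, exponentially decaying functions. Let $\Pi$ project on $\mathcal K$ and put $Q=1-\Pi$. Then $Q\chi_\phi Q\le1-c$ for all $\phi$ near $\phi_0$ in $L^2$.

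The difference $\delta_s=\phi_0(\cdot+s)-\phi_0$ obeys $(1-\chi_{\phi_0})\delta_s=O(\|\delta_s\|^2)$, so $Q\delta_s=O(\|\delta_s\|^2)$. Testing $\delta_s$ against smooth approximations to a basis of $\mathcal K$ gives $\|\delta_s\|=O(|s|)$. Hence $\dot\phi_0\in\mathcal K$.

*Reduction to finite dimension.* For $\psi$ with $e^{\theta|t|}\psi\in L^2$ we have
$$\mathcal S(\phi_0+\psi)=S+\langle\phi_0,\psi\rangle+\tfrac12\langle\psi,\psi\rangle-\ln\nu_{\phi_0}(e^{\langle\psi,Y\rangle}),$$
$$M(\phi_0+\psi)(t)-\phi_0(t)=\frac{\operatorname{Cov}_{\phi_0}(Y_t,e^{\langle\psi,Y\rangle})}{\nu_{\phi_0}(e^{\langle\psi,Y\rangle})}.$$
For small complex $\psi$, the covariance is at most $C\int e^{-c|t-s|}|\psi(s)|\,ds$. This follows by applying (b) to the identity
$$e^{\langle\psi,Y\rangle}-1=\int\psi(s)\cdot Y_s\,\exp\Big(\int_{|r-t|>|s-t|}\psi(r)\cdot Y_r\,dr\Big)ds.$$
Both maps are therefore analytic near zero in the weighted space.

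By (e) and the implicit function theorem, there is an analytic family $\phi_a$, indexed by small $a\in\mathcal K$, with
$$\Pi(\phi_a-\phi_0)=a,\qquad Q(\phi_a-M(\phi_a))=0.$$
The second equation shows that these fields are allowed in (3). So $F(a)=\mathcal S(\phi_a)-S$ is real analytic and nonnegative, and $\nabla F=\phi_a-M(\phi_a)$. Uniform convexity along the range of $Q$ gives, for $\phi$ near $\phi_0$,
$$\|\phi-\phi_{\Pi(\phi-\phi_0)}\|\le C\|\phi-M(\phi)\|.\tag{9}$$

Restrict $\phi_a$ and $\mathcal K$ to the twisted circle. By (b), these relations persist up to errors $O(e^{-cT})$. The bound $Q\chi_\phi Q\le1-c$ also persists. To see this, localize with a quadratic partition of unity that varies on the scale $T$. By (6) the localization error is $O(T^{-2})$, and each piece can be compared with an operator on the line.

*Determinants.* For $B=Q\chi_{\phi_a}Q$ on the twisted circle,
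$$-\ln\det(1-B)=\int\Lambda_B(t)\,dt,\qquad\Lambda_B(t)=\sum_{n\ge1}\frac1n\operatorname{tr}B^n(t,t).$$
For $n\ge2$ write $B^n(t,t)=B(t,\cdot)B^{n-2}B(\cdot,t)$. By (6), the outer factors are Hilbert–Schmidt, even with a weight $e^{\theta|\cdot-t|}$. By (e), the series then converges geometrically, is Lipschitz in the kernel, and depends on the kernel outside $[t-r,t+r]^2$ only by $O(e^{-cr})$.

Let $\Lambda$ be its constant value for $\chi_{m_\pm}$ on the line. It follows that $\Lambda_B(t)=\Lambda+O(e^{-c|t|})$, and that the circle and line values differ by $O(e^{-cT})$. Uniformly in $a$,
$$\det(1-B)=e^{-\Lambda T}(D(a)+o(1)),\qquad D(a)=\exp\Big[-\int_{\mathbb R}(\Lambda_B(t)-\Lambda)\,dt\Big].\tag{10}$$
The function $D$ is continuous and positive, and we set $D_{\phi_0}=D(0)$. In the same way, $\det(1-\chi_{m_\pm})=e^{-\Lambda T}(1+o(1))$ on the untwisted circle.

**Periodic and Twisted Partition Functions:** We let $H$ act on the full tensor product, and will find that its two lowest states are bosonic. Below, $p$ denotes a power of $\ln N$ that may change from line to line, and $\ln^2N\le T\le p$. Errors $O(e^{-cT})$ are then smaller than every power of $1/N$.

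Let $Z$ stand for $Z_T^+=\operatorname{Tr}e^{-TH}$, for $Z_T^-=\operatorname{Tr}Pe^{-TH}$, or for the kernel $e^{-TH}(y,x)$. Let $\mathcal S$ be the corresponding action, and let $Z[\mathcal O]$ be the Feynman–Kac integral with $\mathcal O$ inserted.

With $\bar f=N^{-1}\sum_if(x_i)$, we have for every $m$
$$H=\sum_i(h_m)_i-\tfrac N2|\bar f-m|^2.\tag{11}$$
Consequently, for every field $\phi$,
$$Z[\mathcal O]=e^{-N\mathcal S(\phi)}\,\mathbb E_\phi\big[\mathcal O\,e^{\frac N2\|\bar Y-\phi\|^2}\big],\qquad\bar Y=\frac1N\sum_iY^i.\tag{12}$$
Under $\mathbb E_\phi$ the paths are independent, and $\|Y^i\|\le R=\kappa\sqrt T$. In particular, $Z\ge e^{-N\min\mathcal S}$. Put $\xi=\sqrt N(\bar Y-M(\phi))$. The next two estimates are proved in the Appendix.

**Lemma 3.** *For $N^{-1/5}\le r\le1/(100R)$ and any Borel set $\mathcal A$ of fields,*
$$Z[\bar Y\in\mathcal A]\le\exp\Big(\frac p{r^2}-N\inf_{\operatorname{dist}(\phi,\mathcal A)\le4r}\mathcal S(\phi)\Big).$$

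**Lemma 4.** *On either circle, let $Q$ be an orthogonal projection with $B=Q\chi_\phi Q\le1-c$. Uniformly in such $\phi,Q$ and in $\frac12N^{1/3}\le\rho\le2N^{1/3}$,*
$$\mathbb E_\phi\big[e^{\frac12\|Q\xi\|^2};\ \|\xi\|\le\rho\big]=(1+o(1))\det(1-B)^{-1/2}.$$

We also use a consequence of resolution of singularities [13]. Let $F\ge0$ be real analytic near $0\in\mathbb R^d$, with $F(0)=0$. Then there are a rational $\mu\ge0$, an integer $k\ge0$ and a neighborhood of $0$ such that
$$\lim_{N\to\infty}\frac{N^\mu}{(\ln N)^k}\int w\,e^{-NF}da\in(0,\infty)\tag{13}$$
for every smooth $w\ge0$ supported there with $w(0)>0$. By uniform approximation the same holds for continuous $w$.

Give each instanton a radius $\eta$ so small that the reduction above and (13) are valid on a ball of radius $3\eta$. By compactness, finitely many balls with centers $\phi^\alpha$ and radii $\eta_\alpha/2$ cover all instantons up to translation. Define
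$$\rho_\alpha(\phi)=(\eta_\alpha-\|\phi-\phi^\alpha\|)_+,\qquad\vartheta_\alpha(\phi)=\frac{\rho_\alpha(\phi)}{\max\{c_0,\ \sum_\beta\int\rho_\beta(\phi(\cdot+s))\,ds\}}.$$
Here $s$ runs over $\mathbb R$ on the line, and over one period $2T$ on the twisted circle.

Only bounded $s$ contribute where $\rho_\alpha\neq0$, so $\vartheta_\alpha$ is Lipschitz uniformly in $T$. Moreover $\sum_\alpha\int\vartheta_\alpha(\phi(\cdot+s))\,ds\le1$, with equality near the instantons when $c_0$ is small. Put
$$\Gamma_N=2e^{-NS}\sum_\alpha\Big(\frac N{2\pi}\Big)^{d_\alpha/2}\int\vartheta_\alpha(\phi^\alpha_a)\,D_\alpha(a)^{-1/2}e^{-NF_\alpha(a)}\,da.\tag{14}$$

**Lemma 5.** *$Z_T^+=(2+o(1))\,e^{\Lambda T/2}$ and $Z_T^-=(1+o(1))\,T\,\Gamma_N\,e^{\Lambda T/2}$.*

*Proof.* Apply Lemma 3 with $r=N^{-1/5}$. Except for a fraction $e^{-\sqrt N/2}$ of $Z$, the field $\bar Y$ lies within $4N^{-1/5}$ of some $\phi$ with $\mathcal S(\phi)\le\min\mathcal S+N^{-1/2}$. Such a $\phi$ satisfies $\|\phi-M(\phi)\|\le2N^{-1/4}$, and Lemma 2 applies to it. Translation invariance gives
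$$Z_T^-=(1+o(1))\,2T\sum_\alpha Z_T^-[\vartheta_\alpha(\bar Y)].$$

Fix $\alpha$, drop it from the notation, and insert
$$1=(N/2\pi)^{d/2}\int_{\mathcal K}e^{-\frac N2\|\Pi(\bar Y-\phi_0)-a\|^2}da.$$
Outside a negligible part of the integral, (9) gives $\|\bar Y-\phi_a\|\le CN^{-1/5}$. Then $\mathcal S''\le1$ and (8) give $F(a)\le CN^{-2/5}$. We may therefore impose
$$\|\bar Y-\phi_a\|\le N^{-1/6},\qquad F(a)\le N^{-7/20},$$
with an error smaller than $Z_T^-$ times any power of $1/N$.

On this set $\vartheta(\bar Y)=\vartheta(\phi_a)+o(1)$. By (12), the remaining factor at fixed $a$ is
$$(1+o(1))\,e^{-N(S+F(a))}\,\mathbb E_{\phi_a}\big[e^{\frac N2\|Q(\bar Y-\phi_a)\|^2};\ \|\bar Y-\phi_a\|\le N^{-1/6}\big].$$
Up to negligible terms, $\sqrt N(\bar Y-\phi_a)=\xi-\sqrt N\nabla F$. The last vector is annihilated by $Q$. Its norm is $o(N^{1/3})$, because $F\ge0$ implies $|\nabla F|^2\le CF$. Lemma 4 and (10) therefore evaluate the expectation as $(1+o(1))D(a)^{-1/2}e^{\Lambda T/2}$.

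By (13), the $o(1)$ error in $\vartheta$ and the removal of the condition on $F$ change the integral by a relative $o(1)$. This proves the formula for $Z_T^-$. For $Z_T^+$ the same argument applies around each of $m_\pm$, with $Q=1$ and no integral over $a$. ∎

**From Partition Functions to the Doublet:** Lemma 5 does not yet give $\Delta$. For these values of $T$, a single excited level can contribute far more to $Z_T^-$ than $e^{-NS}$. We must show that such contributions cancel.

Let $\tau=\ln^2N$ and $K=e^{-\tau(H+\Lambda/2)}$. For configurations $x=(x_1,\dots,x_N)$ define
$$b_\pm(x)=\sup_{|\phi|\le\kappa}\prod_i\big(G_\phi(\tau,0)^*u_\pm\big)(x_i),$$
so that $b_-=Pb_+$. We claim that
$$K(x,y)\le e^p\sum_\pm b_\pm(x)b_\pm(y),\qquad\|b_\pm\|^2\le e^p,\qquad\langle b_+,b_-\rangle\le e^{p-NS}.\tag{15}$$

For the first bound, Lemma 3 with $r=1/(100R)$ gives $K(x,y)\le e^{p-N\mathcal S_{x,y}(\phi)}$, where $\phi$ is a minimizer. Comparison with the field $m_+$ gives $\int W(\phi)\le C$. By the pigeonhole principle and equicontinuity, Lemma 1 applies on some interval of length $c\tau$.

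On the middle third of that interval, we replace $\phi$ by the nearby $m_\pm$ and use (7). This changes the product of the $N$ kernels by a factor $1+O(Ne^{-c\tau})$, and splits it into a function of $x$ times a function of $y$. Prolonging a field by $m_\pm$ does not change $G_\phi^*u_\pm$. The two functions are therefore at most $b_\pm(x)$ and $b_\pm(y)$.

For the other two bounds, join three fields of length $\tau$: an arbitrary field, the constant $m_+$, and the time reverse of another arbitrary field. Eqs. (7) and (12) give $e^{-3\tau H}(x,y)\ge\frac12b_+(x)b_+(y)$. Taking the trace and the twisted trace, and using Lemma 5, completes the proof of (15).

We now split $K$ exactly into two mirror parts:
$$K=A+PAP,\qquad A(x,y)=K(x,y)\,\frac{b_+(x)b_+(y)}{\sum_\pm b_\pm(x)b_\pm(y)}.$$
The kernel of $A$ is symmetric and lies between $0$ and $e^pb_+(x)b_+(y)$. In Hilbert–Schmidt norm, it follows that
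$$\|APA\|_2\le\epsilon=e^{p-NS}.$$

Expand $\operatorname{Tr}K^n$ and $\operatorname{Tr}PK^n$ into cyclic words in $A$ and $P$, using $P^2=1$. By (15), a word with $j$ remaining factors $P$ is at most $e^{np-jNS}$. Here, as in $\epsilon$, $p$ does not depend on $n$.

Lemma 5 now gives $\operatorname{Tr}A^2\to1$ and $\operatorname{Tr}A^4\to1$. Since $A$ has a nonnegative kernel, its norm is an eigenvalue, and so
$$A=\lambda|\psi\rangle\langle\psi|+A',\qquad\lambda\to1,\qquad\|A'\|_2\to0.$$
The normalized eigenvector $\psi$ is nonnegative and unique, and hence permutation symmetric.

Put $q=\langle\psi,P\psi\rangle$ and $q'=\langle P\psi,AP\psi\rangle$. Since $\|AP\psi\|\le\epsilon/\lambda$, both are $O(\epsilon)$, and $K\psi=\lambda\psi+O(\epsilon)$.

In each parity sector, $K$ has one eigenvalue $z_\pm$ near $1$, and the rest of its spectrum is $o(1)$. The eigenvectors are within $O(\epsilon)$ of $(\psi\pm P\psi)/\sqrt2$. Being simple in their sectors, they are bosonic. The Rayleigh quotients of these approximate eigenvectors are accurate to second order:
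$$z_\pm=\frac{\lambda+q'\pm2\lambda q}{1\pm q}+O(\epsilon^2),\qquad\ln\frac{z_+}{z_-}=2q+O(\epsilon^2).\tag{16}$$

It remains to find $q$. Choose $n\to\infty$, bounded by a power of $\ln N$, with $2^{-n}\epsilon\le e^{-NS}/N$. By Lemma 5, $\operatorname{Tr}K^n=2\lambda^n+o(1)$ tends to $2$, so $\lambda^n\to1$.

In $\operatorname{Tr}PK^n$ the number $j$ is odd. Exactly $2n$ words have $j=1$, and each of them equals
$$\operatorname{Tr}(APA\,A^{n-2})=\lambda^nq+O(2^{-n}\epsilon).$$
The other words sum to at most $2^ne^{np-3NS}$. Since $F(a)\le C|a|^2$, we have $\Gamma_N\ge ce^{-NS}$, and both errors are negligible.

Lemma 5 with $T=n\tau$ gives $2q=(1+o(1))\tau\Gamma_N$. By (16),
$$\Delta=(1+o(1))\,\Gamma_N.\tag{17}$$
Applying (13) to each term of (14) proves (4). The rest of the spectrum of $K$ is $o(1)$, which proves the gap in (iv).

**The Power of $N$:** By (9), the translates of $\phi_0$ are the fields $\phi_{a(s)}$ along a $C^1$ curve with $a'(0)=\dot\phi_0$. On this curve $F=0$.

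If $d=1$, then $F$ vanishes identically near $0$, and $\phi_0$ is isolated up to translation. If this holds for all instantons, there are finitely many, and we take one ball for each. As the radii shrink, each integral in (14) tends to $\|\dot\phi_0\|D(0)^{-1/2}$, because $\int\vartheta(\phi_0(\cdot+s))\,ds=1$. The limit of $\Delta e^{NS}/\sqrt N$ does not depend on the radii, so (5) follows.

Suppose instead that $d\ge2$. Along the curve, $F''$ is the $d\times d$ Schur complement of $1-\chi_{\phi_{a(s)}}$. The kernel of that operator has dimension $d$, so $F''=0$ there. Since $F\ge0$, the third derivatives vanish as well. Hence $NF\le C$ in a tube of radius $N^{-1/4}$ around the curve, and
$$\gamma\ge\frac d2-\frac{d-1}4\ge\frac34.$$
This proves (ii) and completes (i).

For (iii) we use the Karlin–McGregor theorem [14]. In one dimension it gives $G(y,x)G(y',x')\ge G(y,x')G(y',x)$ for $x<x'$ and $y<y'$. Increasing functions of $X_s$ and $X_t$ are therefore positively correlated. So $\chi_\phi(s,t)\ge0$ for every field, with strict inequality near $s=t$.

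For such a kernel, a continuous solution $\psi\ge0$ of $\psi=\chi\psi$ has an open and closed zero set. It therefore vanishes everywhere or nowhere. If $\psi\in\mathcal K$, then $|\psi|\in\mathcal K$ too, because $\chi_{\phi_0}\le1$. Thus nonzero elements of $\mathcal K$ have no zeros, and $d=1$.

Now let $\phi$ and $\phi'$ be instantons, translated so that both vanish at $t=0$. Positivity of the kernel gives
$$\mathcal S(\max(\phi,\phi'))+\mathcal S(\min(\phi,\phi'))\le2S,$$
so $\max(\phi,\phi')$ is an instanton. Its difference from $\phi$ is nonnegative, vanishes at $0$, and solves $\psi=\bar\chi\psi$ with an averaged covariance $\bar\chi$. It is therefore zero. By symmetry $\phi=\phi'$, which proves (iii).

As a formal check of the constant in (5), consider two sites with $J/g\to0$. Each path jumps once, $\phi=\sqrt g\tanh gt$, and $\|\dot\phi\|^2=4g^2/3$. The eigenvalues of $\chi_\phi$ are $2/[j(j+1)]$ for $j\ge1$, so $D_\phi=1/3$. The prefactor is then $4g\sqrt{N/2\pi}$. This agrees with $N$th-order perturbation theory in $J$, which gives $\Delta\approx4g\sqrt{N/2\pi}\,(eJ/2g)^N$.

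**Superfragmentation and Its Tolerance to a Tilt:** Let $\mathcal O$ equal $\pm1$ where $|\bar f-m_\pm|\le\delta$, and $0$ elsewhere. On the circle of length $4\tau$, $\bar Y$ is within $o(1)$ of one of the constants $m_\pm$, with probability tending to one. Hence $\operatorname{Tr}(\mathcal OK^2\mathcal OK^2)\to2$.

Since $\mathcal O$ is odd, this means $|\langle\Psi_0,\mathcal O\Psi_1\rangle|\to1$ for every small $\delta$. With a suitable sign of $\Psi_1$, we get $\langle\Psi_\pm,|\bar f-m_\pm|^2\Psi_\pm\rangle\to0$. By (11), the expectation of $N^{-1}\sum_i(h_{m_\pm})_i$ in $\Psi_\pm$ tends to zero. The gap of $h_{m_\pm}$ then completes the proof of (iv).

Let $\mathsf o(x)$ be bounded and odd, with $\mathsf o_+=\langle u_+,\mathsf ou_+\rangle\ne0$. By (iv), the variance of $\sum_i\mathsf o(x_i)$ in $\Psi_0$ is $(1+o(1))N^2\mathsf o_+^2$. This is the superfragmentation found in [1].

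Now add a tilt $\varepsilon\sum_i\mathsf o(x_i)$ to $H$, with $2N\varepsilon\mathsf o_+/\Delta\to\beta$. Its norm is $O(\Delta)$, so the higher levels affect the doublet only at order $\Delta^2\ln^2N$. In the basis $\Psi_\pm$, and up to a constant, the Hamiltonian becomes
$$\frac\Delta2\left[\begin{pmatrix}\beta&-1\\-1&-\beta\end{pmatrix}+o(1)\right].$$
The two branches then have limiting weights $\frac12\big(1\mp\beta/\sqrt{1+\beta^2}\big)$ in the ground state. Eqs. (4) and (5) thus locate the crossover from a cat to a single condensate, including its constant.

The theorem does not cover contact interactions, purely harmonic confinement, or the threshold coupling at which (H) fails. Outside the class in (iii), deciding between the two cases of (ii) requires solving the one-particle problem (3).

**Appendix.** *Proof of Lemma 3.* We begin with Maurey's sampling argument. Let $n=\lceil R^2/r^2\rceil$. The average $y$ of $n$ randomly chosen $Y^i$ has mean square distance at most $r^2$ from $\bar Y$. So $\|\bar Y-y\|\le r$ for at least one of the $N^n$ choices of indices.

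In (12) with $\phi=0$, replace the chosen variables by independent copies. This moves $\bar Y$ by at most $2nR/N\le r$, changes the exponent by at most $2nR^2$, and makes $\bar Y$ independent of $y$. Hence
$$Z[\bar Y\in\mathcal A]\le N^ne^{2nR^2}\sup_{\operatorname{dist}(y,\mathcal A)\le r}Z[\|\bar Y-y\|\le2r].$$

Fix $y$. Let $\Pi$ project on the eigenvalues of $\chi_y$ above $1/16$, and put $Q=1-\Pi$. The rank of $\Pi$ is at most $16R^2$, since $\operatorname{Tr}\chi_y\le R^2$. Cover the ball by $e^p$ convex cells. Each cell is the product of a cube of diameter $N^{-1/2}$ in the range of $\Pi$ and the ball of radius $2r$ around $Qy$ in the range of $Q$.

Let $\phi$ minimize $\mathcal S$ on one cell, so that $\|\phi-y\|\le3r$. Minimality gives $\langle Q(\phi-M(\phi)),z-\phi\rangle\ge0$ for all $z$ in the cell. When $\bar Y$ lies in the cell, it follows that
$$N\|\bar Y-\phi\|^2\le1+\min(\|Q\xi\|^2,16Nr^2).$$
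Also $d\nu_\phi/d\nu_y\le e^{6rR}\le2$, so $Q\chi_\phi Q\le1/8$.

We use the Klein–Rio inequality [15]. Let $\Xi$ be a sum of independent centered vectors of norm at most $b$, with covariance at most $s^2$. Then
$$\mathbb P(\|\Xi\|\ge\mathbb E\|\Xi\|+x)\le\exp\Big(-\frac{x^2}{2s^2+4b\,\mathbb E\|\Xi\|+3bx}\Big).$$
For $\Xi=Q\xi$ we have $s^2=1/8$, $b=2R/\sqrt N$ and $\mathbb E\|\Xi\|\le R$. The bound is at most $e^{-2x^2}$ for $x\le4r\sqrt N$ and large $N$. By (12), each cell contributes at most $Ce^{R^2-N\mathcal S(\phi)}$. Summing over the cells proves the lemma. ∎

*Proof of Lemma 4.* Let $\zeta$ be a standard Gaussian linear functional on fields, independent of the paths. Put $\eta=\zeta(Q(Y-M(\phi)))$, and define $\eta_i$ likewise from $Y^i$. Then
$$e^{\frac12\|Q\xi\|^2}=\mathbb E_\zeta\prod_ie^{\eta_i/\sqrt N},\qquad\mathbb E_Y\eta=0,\qquad\mathbb E_Y\eta^2=\Sigma:=\langle\zeta,B\zeta\rangle.$$
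Let $\mathcal G$ be the set of $\zeta$ for which $\mathbb E_Y[\eta^2;|\eta|>N^{2/5}]\le N^{-2}$.

For fixed paths, the weight $\prod_ie^{\eta_i/\sqrt N}$ shifts $\zeta$ by $Q\xi$. When $\|\xi\|\le\rho$, this shifts $\eta$ and each $\eta_i$ by at most $2R\rho=o(N^{2/5})$. Their variances are at most $4R^2$. By Gaussian tails and Markov's inequality, we may impose $\zeta\in\mathcal G$ and $|\eta_i|\le N^{2/5}$ for all $i$, at relative cost $o(1)$.

On $\mathcal G$, Taylor expansion gives, with $\delta=N^{-1/10}$,
$$\big(\mathbb E_Y[e^{\eta/\sqrt N};|\eta|\le N^{2/5}]\big)^N=\exp\big[\tfrac12(1+O(\delta))\Sigma+O(1/N)\big].$$
Since $B\le1-c$ and $\operatorname{Tr}B\le R^2$,
$$\mathbb E_\zeta e^{\frac12(1\pm C\delta)\Sigma}=\det(1-(1\pm C\delta)B)^{-1/2}=\det(1-B)^{-1/2}e^{O(\delta R^2)}.$$
Dropping the condition on $\xi$ gives the upper bound.

For the lower bound, keep only those $\zeta\in\mathcal G$ with $\Sigma\le N^{1/10}$. The Gaussian law tilted by $e^{(1-C\delta)\Sigma/2}$ has bounded covariance, so it gives this set probability $1-o(1)$.

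For such $\zeta$, tilting by the truncated factor $e^{\eta/\sqrt N}$ changes the law of one path by $O(\sqrt{\Sigma/N}+N^{-2})$ in total variation. The paths remain independent. Thus $\xi$ has mean of norm at most $CRN^{1/20}$ and total variance at most $R^2$. By Chebyshev's inequality, $\|\xi\|\le\rho$ with probability $1-o(1)$. ∎

**References**

[1] T.-L. Ho and C. V. Ciobanu, arXiv:cond-mat/0011095.

[2] J. I. Cirac, M. Lewenstein, K. Mølmer and P. Zoller, Phys. Rev. A **57**, 1208 (1998).

[3] Y. Zhou, H. Zhai, R. Lü, Z. Xu and L. Chang, arXiv:cond-mat/0104361; V. I. Belinicher, C. Providencia and J. da Providencia, arXiv:cond-mat/0102073; V. S. Shchesnovich and M. Trippenbach, arXiv:0804.0234; V. Bapst and G. Semerjian, arXiv:1203.6003.

[4] K. W. Mahmud, J. N. Kutz and W. P. Reinhardt, arXiv:cond-mat/0206532.

[5] S. Levit, J. W. Negele and Z. Paltiel, Phys. Rev. C **22**, 1979 (1980); J. A. Freire and D. P. Arovas, Phys. Rev. A **59**, 1461 (1999).

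[6] S. Coleman, *Aspects of Symmetry* (Cambridge, 1985), Ch. 7; J. Zinn-Justin, *Quantum Field Theory and Critical Phenomena* (Oxford); A. Dersy and M. D. Schwartz, arXiv:2604.14279.

[7] P. T. Nam and R. Seiringer, arXiv:1402.1153. For a single minimizer, see M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, arXiv:1211.2778.

[8] A. Olgiati, N. Rougerie and D. Spehner, Anal. PDE **16**, 1885 (2023).

[9] B. Helffer and J. Sjöstrand, Commun. PDE **9**, 337 (1984); B. Simon, Ann. Math. **120**, 89 (1984); J. Shapiro, arXiv:2608.23342.

[10] M. Brooks and G. Di Gesù, arXiv:1911.03187.

[11] E. Bolthausen, Probab. Theory Relat. Fields **72**, 305 (1986); S. Liang, J. Math. Sci. Univ. Tokyo **7**, 195 (2000). For zero modes, see R. S. Ellis and J. S. Rosen, Commun. Math. Phys. **82**, 153 (1981).

[12] E. B. Davies and B. Simon, J. Funct. Anal. **59**, 335 (1984).

[13] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. II (Birkhäuser, 1988), Ch. 7; S. Lin, arXiv:1003.5338.

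[14] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).

[15] T. Klein and E. Rio, Ann. Probab. **33**, 1060 (2005), Theorem 1.1.
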